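\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathcal{C}(S)}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\dmin}{d_{\min}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The optimal distance for free products of multitwist groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loa proved that groups of multitwists about two multicurves generate a parabolically geometrically finite free product once the union of the multicurves has diameter at least some constant $D_0$ in the curve graph, and asked for the optimal $D_0$. We show that it is $7$ for all but finitely many surfaces of positive genus. The upper bound comes from a criterion in terms of intersection numbers, valid on every surface of complexity at least two.
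\end{abstract}

\maketitle

\section{Introduction}

The convex cocompact subgroups of mapping class groups defined by Farb and Mosher \cite{FM} contain no Dehn twists. Dowdall, Durham, Leininger and Sisto \cite{DDLS} enlarged this class to the \textit{parabolically geometrically finite} (PGF) groups, in which groups of multitwists play the part of cusp subgroups. Loa \cite{Lo} showed that two groups of multitwists generate such a group when their multicurves are far apart. In this paper we determine how far apart they need to be.

Let $S=S_{g,p}$ be a connected orientable surface of genus $g$ with $p$ punctures. We assume throughout that $\xi(S)=3g+p-3\geq 2$. Let $A,B$ be multicurves, let $H_A,H_B\subset\Mod$ be nontrivial groups of multitwists about $A,B$, and let $\Phi:H_A*H_B\to G=\langle H_A,H_B\rangle$ be the natural map. We are interested in the following conclusion.
\begin{itemize}
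\item[$(*)$] \textit{For every choice of $H_A$ and $H_B$, the map $\Phi$ is an isomorphism, $G$ is PGF relative to $\{H_A,H_B\}$, and all elements not conjugate into a factor are pseudo-Anosov.}
\end{itemize}
By \cite[Theorem 1.1]{Lo}, there is a universal constant $D_0$ such that $(*)$ holds whenever $\diam(A\cup B)\geq D_0$ in the curve graph $\C$. The constant comes from a local-to-global principle and is not computed, and Loa asks for its optimal value. It is also natural to use the least distance $\dmin(A,B)$ from a component of $A$ to a component of $B$. Note that $\diam(A\cup B)\leq \dmin(A,B)+2$. Our first result answers the question in both conventions.

\begin{thm}\label{thm:main}
Suppose that $S$ is closed of genus at least $5$, or that $|\chi(S)|\geq 17$. If $\dmin(A,B)\geq 5$, and in particular if $\diam(A\cup B)\geq 7$, then $(*)$ holds. If $S$ has positive genus, neither $5$ nor $7$ can be lowered.
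\end{thm}

So it is not enough that each component of $A$ fills $S$ with each component of $B$. In our counterexamples there is a curve meeting a component of $A$ once and a component of $B$ once. Our second result says that on any surface a curve of roughly this kind is the only possible obstruction. Put
\[
K=8 \ \text{ if $S$ is closed},\qquad K=16\ \text{ otherwise}.
\]

\begin{thm}\label{thm:criterion}
Let $S$ be any surface with $\xi(S)\geq2$. Suppose that
\begin{equation}\tag{H}
\max\{i(c,a),\,i(c,b)\}>K\quad\text{for every curve $c$ and all components $a\in A$, $b\in B$.}
\end{equation}
Then $(*)$ holds. In particular $(*)$ holds if $\dmin(A,B)\geq21$ or $\diam(A\cup B)\geq 23$.
\end{thm}

All of these groups are undistorted in $\Mod$, by \cite[Theorem 1.2]{Lo}. For the finitely many surfaces omitted from Theorem \ref{thm:main} we obtain $D_0\leq 23$ but do not determine the optimal value. We also do not claim that $7$ is optimal for punctured spheres. The quasiisometry constants in our proof depend on $S$ and $i(A,B)$.

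Loa's theorem has been extended in other directions. Udall \cite{U} proves a combination theorem for PGF groups under a hypothesis of large subsurface projections. Aougab, Bray, Dowdall, Hoganson, Maloni and Whitfield \cite{ABDHMW} allow several torsion-free reducible factors, with an ineffective separation constant. They also show that separation $5$ suffices after passing to finite index subgroups; see also Runnels \cite{R} for large powers. Theorem \ref{thm:main} requires no powers or subgroups. Groups generated by two \emph{positive} multitwists are well understood through Thurston's construction \cite{Th} and the work of Hamidi-Tehrani \cite{HT} and Leininger \cite{Le}.

The difficulty lies in multitwists with small exponents of both signs. For these, twisting about neighbouring curves can cancel, and Ivanov's lower bound for intersection numbers \cite[Lemma 4.2]{I}, in which an exponent $n$ has weight $|n|-2$, gives nothing. We show that complete cancellation at a given curve can occur in only one way. This leads to an inequality for all nonzero exponents (Proposition \ref{prop:flare}), which is a flaring condition in the spirit of Bestvina and Feighn \cite{BF}.

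\subsection{Plan of the paper}
Section 2 collects background. Section 3 proves the flaring inequality. In Section 4 we convert it into a lower bound for distances in $\C$, and deduce Theorem \ref{thm:criterion} and the first part of Theorem \ref{thm:main}. Section 5 contains the examples that give optimality.

\section{Background}

\subsection{The curve graph}
A \textit{curve} is an isotopy class of essential, nonperipheral simple closed curves. Curves are the vertices of $\C$, disjoint curves are joined by an edge, and $d_S$ is the path metric. Two curves that do not fill $S$ have distance at most $2$. Counting cells shows that
\begin{equation}\label{eq:fill}
\text{if $x$ and $y$ fill $S$, then } i(x,y)\geq|\chi(S)|, \text{ with strict inequality if $S$ is closed.}
\end{equation}
For intersecting curves we also have the standard bound (see \cite[Lemma 2.1]{He}, \cite[\S4]{Lo})
\begin{equation}\label{eq:hempel}
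d_S(x,y)\leq 2\log_2 i(x,y)+2 .
\end{equation}
The bounded geodesic image theorem is needed only in Section 5.

\begin{thm}[{\cite[Theorem 3.1]{MM2}}]\label{thm:bgi}
There is a constant $M$ with the following property. Let $Y$ be a connected essential proper subsurface with $\xi(Y)\geq1$. If the subsurface projections of curves $x,y$ to $Y$ are nonempty and $d_Y(x,y)>M$, then every geodesic from $x$ to $y$ has a vertex with empty projection to $Y$.
\end{thm}

\subsection{Parabolic geometric finiteness}
Following \cite{DDLS}, a group $G\subset\Mod$ is PGF relative to a finite family of subgroups, each virtually a group of multitwists, if it is hyperbolic relative to this family and its coned-off Cayley graph admits an equivariant quasiisometric embedding into $\C$.

The free product $H_A*H_B$ is hyperbolic relative to its factors, and its coned-off Cayley graph is equivariantly quasiisometric to its Bass--Serre tree; see \cite[\S3.1]{Lo}.

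\subsection{Dual trees}
Fix a finite area hyperbolic structure $S=\Hyp/\G$ and realize all curves as geodesics. A \textit{translate} is an image under $\G$. For a multicurve $A$, an \textit{$A$-line} is a lift to $\Hyp$ of a component of $A$. The dual tree $T_A$ has the $A$-lines as edges and their complementary regions as vertices.

For a curve $a$ and $\eta\in\G$, let $i(\eta,a)$ be the translation length of $\eta$ on $T_a$. It equals the geometric intersection number of $a$ with the free homotopy class of $\eta$. For a compact geodesic segment $\sigma\subset\Hyp$, let $|\sigma|_a$ be the number of $a$-lines meeting $\sigma$ transversely.

The next two standard facts let us apply (H) to nonsimple loops.

\begin{lemma}\label{lem:parabolic}
If none of $\eta_1,\eta_2,\eta_1\eta_2^{-1}\in\G$ is hyperbolic, then $\langle\eta_1,\eta_2\rangle$ is trivial or lies in a cusp subgroup.
\end{lemma}

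\begin{proof}
Otherwise $\eta_1,\eta_2$ are parabolic with different fixed points. Conjugate them to $\left(\begin{smallmatrix}1&\pm2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ with $t\neq0$. The trace of $\eta_1\eta_2^{-1}$ forces $|t|=2$. Then the thrice-punctured sphere covers $S$, which is impossible by area since $|\chi(S)|\geq2$.
\end{proof}

\begin{lemma}\label{lem:nonsimple}
Assume \textup{(H)}. If $\eta\in\G$ is hyperbolic and $i(\eta,a)\leq K$ for some $a\in A$, then $i(\eta,b)\geq K+1$ for all $b\in B$.
\end{lemma}

\begin{proof}
Suppose $i(\eta,b)\leq K$. Among generic loops that represent hyperbolic elements and cross each of $a,b$ at most $K$ times, take one with fewest double points. By (H) it has a double point, which splits it as $\eta_1\eta_2$. The two smoothings at this point give loops representing $\eta_1$, $\eta_2$ and $\eta_1\eta_2^{-1}$, with fewer double points and no new crossings with $a$ or $b$. So none of these is hyperbolic. By Lemma \ref{lem:parabolic} neither is $\eta_1\eta_2$, a contradiction.
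\end{proof}

\section{A flaring inequality for multitwists}

The \textit{support} of a multitwist is the set of curves about which it has nonzero exponent. Write $i(A,B)=\sum_{a\in A,b\in B}i(a,b)$.

\begin{prop}\label{prop:flare}
Assume \textup{(H)}. There is a constant $C$, depending only on $i(A,B)$, with the following property. Let $h$ be a multitwist about $A$, let $a$ belong to its support, and let $b_1,b_2\in B$. Then every geodesic segment $\sigma\subset \Hyp$ satisfies
\[
|\sigma|_{b_1}+|\sigma|_{h^{-1}b_2}\ \geq\ \tfrac{17}{8}\,|\sigma|_a-C .
\]
\end{prop}

Here is the idea. The two terms on the left are measured along two paths in $T_B$. Each crossing of $\sigma$ with $a$ forces one of the paths through a marked vertex, and the marks come in only four colors. Nearby marks of the same color yield a loop that crosses $a$ few times, and by (H) it crosses $b_1$ and $b_2$ many times.

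For the rest of the section we replace $A$ by the support of $h$. Fix a lift of $h$ to $\Hyp$. It acts on geodesics through their endpoints, and we write $\ell'$ for the \textit{image} of $\ell$. This action permutes the lifts of each component of $A$. It normalizes $\G$, so two configurations of lines are translates if and only if their images are.

\subsection{Chains and gates}
A \textit{chain} is a sequence $(\ell_j)$ of $A$-lines forming the successive edges of a geodesic in $T_A$. The image of a chain is a chain. A \textit{triple} is a chain of three lines, \textit{centered} at the middle one.

The $B$-lines crossing an $A$-line $\ell$ form a bi-infinite geodesic $\bar\ell\subset T_B$. Given a chain and $j_1<k<j_2$, every geodesic in $T_B$ from $\bar\ell_{j_1}$ to $\bar\ell_{j_2}$ meets $\bar\ell_k$. Indeed, it is traced out by a hyperbolic segment from $\ell_{j_1}$ to $\ell_{j_2}$, and this segment crosses $\ell_k$.

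A vertex of $T_B$ is a \textit{gate for $[j_1,j_2]$} if it lies on every geodesic from $\bar\ell_{j_1}$ to $\bar\ell_{j_2}$. By the previous paragraph it is then a gate for every larger interval, and the following hold.
\begin{itemize}
\item[(G1)] Let $j_1<k<j_2$ and let $v$ be a vertex of $\bar\ell_k$. If the closest point projections of $\bar\ell_{j_1}$ and $\bar\ell_{j_2}$ to $\bar\ell_k$ lie in opposite closed rays from $v$, then $v$ is a gate for $[j_1,j_2]$.
\item[(G2)] Let $X$ be a geodesic from $\bar\ell_0$ to $\bar\ell_N$ and let $v$ be a gate for $[j_1,j_2]\subset[0,N]$. Then $v\in X$. No vertex of $X\cap\bar\ell_k$ with $k\geq j_2$ strictly precedes $v$, and none with $k\leq j_1$ strictly follows $v$.
\end{itemize}

\subsection{Exceptional chains}
Call a chain \textit{exceptional} if some $B$-line crosses all of its lines and some $B$-line crosses all lines of its image. This property is invariant under translation and reversal, and does not depend on the lift of $h$.

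We introduce coordinates at an $A$-line $\ell$. Call one side of $\ell$ lower and the other upper, so that the edges of $T_A$ adjacent to $\ell$ are its lower and upper neighbours. Let $\zeta$ generate the stabilizer of $\ell$. Some lift of $h$ fixes $\ell$ and its lower neighbours, and moves every upper neighbour by $\zeta^n$, where $n\neq0$. We compute images with this lift, which changes them only by a translation. Choose $\zeta$ so that $n>0$. Identify $\bar\ell$ with $\R$ so that the vertices are the integers and $\zeta$ is translation by some $m>0$.

The \textit{shadow} of a neighbour $\lambda$ of $\ell$ is the projection of $\bar\lambda$ to $\bar\ell$. It is a compact interval, possibly a point, whose edges are the $B$-lines crossing both $\lambda$ and $\ell$. The neighbours on one side are ordered from left to right. If $\lambda_1$ is to the left of $\lambda_2$, their shadows satisfy $\max I_1\leq\min I_2$. This is because a $B$-line crossing $\ell$ that has part of $\lambda_1$ on its right has all of $\lambda_2$ on its right. In particular, shadows have length at most $m$.

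A triple $(\ell^-,\ell,\ell^+)$, listed from lower to upper, has shadows $(I,J)$, and its image has shadows $(I,J+nm)$. Define
\[
U=[\max J,\ \min I],\qquad V=[\max I,\ \min J+nm],
\]
where $[s,t]=\emptyset$ if $s>t$. By (G1), the vertices of $U$ are gates for the triple and those of $V$ are gates for its image. The triple is exceptional exactly when $I$ shares an edge with both $J$ and $J+nm$. In that case $U=V=\emptyset$.

\begin{lemma}\label{lem:triples}
\begin{enumerate}
\item Suppose some triple centered at $\ell$ is exceptional, with shadows $(I_0,J_0)$. Put $P=I_0\cap J_0$ and $Q=I_0\cap(J_0+nm)$. For every triple centered at $\ell$ that is not a $\langle\zeta\rangle$-translate of this one, either $U$ contains a $\langle\zeta\rangle$-translate of $Q$ or $V$ contains a $\langle\zeta\rangle$-translate of $P$. In particular, the exceptional triple is unique up to $\langle\zeta\rangle$.
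\item Suppose no triple centered at $\ell$ is exceptional. Then there are vertices $u_1,u_2,v_1,v_2$ of $\bar\ell$ such that, for every triple centered at $\ell$, either $U$ meets $\{u_1,u_2\}+m\Z$ or $V$ meets $\{v_1,v_2\}+m\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the exceptional triple be $(\ell^-,\ell,\ell^+)$, with $I_0=[i_-,i_+]$ and $J_0=[j_-,j_+]$. We have $i_-<j_+$ and $j_-+nm<i_+$. Hence $nm<|I_0|+|J_0|\leq 2m$, so $n=1$ and
\[
i_-<j_+\leq j_-+m<i_+\leq i_-+m,\qquad P=[i_-,j_+],\qquad Q=[j_-+m,\,i_+].
\]
Translate the other triple so that its lower line is $\ell^-$ or lies strictly between $\zeta^{-1}\ell^-$ and $\ell^-$.

In the first case its upper line is not $\ell^+$. If the upper line is to the left of $\ell^+$, then $U\supset[j_-,i_-]\supset Q-m$. If it is to the right, then $V\supset[i_+,j_++m]\supset P+m$.

In the second case $I\subset[i_+-m,i_-]$. If the upper line is to the left of $\ell^+$, then $U\supset[j_-,i_+-m]=Q-m$. Otherwise $\min J\geq j_-$, and $V\supset[i_-,j_-+m]\supset P$.

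(2) Let $s$ be an endpoint of a lower shadow. No point of $s+m\Z$ is interior to a lower shadow, so we may translate any triple to have $I\subset[s,s+m]$. If $\max J\leq s$, then $s\in U$. If $\min J\geq s$, then $s+m\in V$. Otherwise $J$ is the unique upper shadow $[j_-,j_+]$ with $s$ in its interior. If moreover $j_+\notin U$ and $j_-+nm\notin V$, then
\[
\min I<j_+\leq j_-+nm<\max I,
\]
and the triple is exceptional. So we take $u_1=v_1=s$, $u_2=j_+$ and $v_2=j_-$. If no upper shadow has $s$ in its interior, $u_2$ and $v_2$ are arbitrary.
\end{proof}

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item Two exceptional triples with the same center and a common outer line coincide, up to reversal.
\item Suppose the triples of a chain centered at $\ell_j,\dots,\ell_k$ are all exceptional. If $\ell_j$ and $\ell_k$ are lifts of the same curve, then the chain crosses them in the same direction, relative to a coorientation of that curve.
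\item An exceptional chain has fewer than $i(A,B)$ lines other than its first and last.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The triples differ by a power of $\zeta$, and no nontrivial power fixes a neighbour.

(2) If not, Lemma \ref{lem:triples}(1) gives $\gamma\in\G$ carrying the triple at $\ell_j$ to the reverse of the triple at $\ell_k$. By (1) and induction, $\gamma\ell_{j+t}=\ell_{k-t}$ for $0\leq t\leq k-j$. So $\gamma$ exchanges $\ell_j$ and $\ell_k$ and fixes the midpoint of their common perpendicular. But $\G$ acts freely.

(3) Otherwise, let $\beta$ be a lift of $b\in B$ crossing the whole chain. The $A$-lines crossing $\beta$ form a bi-infinite chain containing the given one, and a generator of the stabilizer of $\beta$ shifts it by $i(A,b)\leq i(A,B)$. So all its triples are exceptional. By Lemma \ref{lem:triples}(1) and parts (1) and (2), some element of $\G$ shifts this chain from one lift of $a$ to the next. This element fixes the endpoints of $\beta$, so it stabilizes $\beta$. Hence $i(a,b)=1$, contradicting (H) with $c=a$.
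\end{proof}

\subsection{Marking the crossings}
Fix a bi-infinite chain $(\ell_j)$, a coorientation of $a$, and a lift $\lambda_0$ of $a$. A \textit{crossing} is an index $i$ such that $\ell_i$ is a lift of $a$. It is \textit{upward} or \textit{downward} according to the coorientation.

We will define four \textit{colors}. Each color comes with one of the two chains $(\ell_j)$, $(\ell'_j)$, a finite chain called its \textit{pattern}, and a vertex $v$ of $T_B$. To each crossing $i$ we will assign a color, an index $k=k(i)$ and an element $\gamma_i\in\G$. The translate of the pattern by $\gamma_i$ will contain the $k$th line of the chain of that color. The vertex $\gamma_iv$, called the \textit{mark} of $i$, will be a gate of that chain, lying on $\bar\ell_k$ or $\bar\ell'_k$ respectively. We describe the assignment for upward crossings. For downward crossings, apply the same rule to the reversed chain.

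\smallskip
\textbf{Case 1:} \textit{no triple centered at $\lambda_0$ is exceptional.} Put $R=0$, and apply Lemma \ref{lem:triples}(2) at $\lambda_0$. All four patterns are $(\lambda_0)$. Two colors have chain $(\ell_j)$ and vertices $u_1,u_2$. The other two have chain $(\ell'_j)$ and vertices $v_1,v_2$. Put $k(i)=i$. The lemma provides a color and an element $\gamma_i$, carrying $\lambda_0$ to $\ell_i$ or $\ell_i'$ as appropriate, for which the mark is a gate for $[i-1,i+1]$.

\smallskip
\textbf{Case 2:} \textit{there is an exceptional triple $(\lambda_{-1},\lambda_0,\lambda_1)$.} Order it to cross $\lambda_0$ upward, and extend it backward as far as possible to an exceptional chain $(\lambda_{-R-1},\dots,\lambda_1)$. By Lemma \ref{lem:rigid}(3), $R<i(A,B)$. Put
\[
\Lambda=(\lambda_{-R},\dots,\lambda_0),\qquad \Theta=\bigcap_{j=-R-1}^{1}\bar\lambda_j,\qquad \Theta'=\bigcap_{j=-R-1}^{1}\bar\lambda'_j .
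\]
Both $\Theta$ and $\Theta'$ are nondegenerate segments.

Use coordinates at $\lambda_{-R-1}$, with $\lambda_{-R}$ an upper neighbour of shadow $J$. Then $\Theta\subset J$ and $\Theta'\subset J+nm$ are the projections of $\bar\lambda_1$ and $\bar\lambda_1'$. Let $\theta=\max\Theta$ and $\theta'=\min\Theta'$, so that $\theta\leq\theta'$ in these coordinates. Let $\lambda$ be any lower neighbour, with shadow $I$. If $\min I<\theta$ and $\max I>\theta'$, then $I$ shares an edge with both $\Theta$ and $\Theta'$, contradicting the maximality of $R$. So by (G1),
\begin{equation}\label{eq:deep}
\text{$\theta$ is a gate for $(\lambda,\lambda_{-R-1},\dots,\lambda_1)$, or $\theta'$ is a gate for its image.}
\end{equation}
The colors are as follows.
\[
\begin{array}{c|cccc}
\text{color}&1&2&3&4\\ \hline
\text{chain}&(\ell_j)&(\ell'_j)&(\ell_j)&(\ell'_j)\\
\text{pattern}&\Lambda&\Lambda'&\Lambda'&\Lambda\\
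\text{vertex}&\theta&\theta'&\theta'&\theta
\end{array}
\]
Given an upward crossing $i$, let $r\in\{0,1,\dots,\infty\}$ be least such that the triple of $(\ell_j)$ centered at $\ell_{i-r}$ is not exceptional.

If $r>R$, call $i$ \textit{deep} and put $k(i)=i$. By Lemmas \ref{lem:triples}(1) and \ref{lem:rigid}(1), $(\ell_{i-R-1},\dots,\ell_{i+1})$ is a translate of $(\lambda_{-R-1},\dots,\lambda_1)$, and the same holds for their images. Give $i$ color $1$ or $2$ according to an alternative that holds in \eqref{eq:deep}, and let $\gamma_i$ be the corresponding translation. The mark is a gate for $[i-R-2,i+1]$. Note that it also lies on $\bar\ell_{i+1}$ or $\bar\ell'_{i+1}$, respectively.

If $r\leq R$, call $i$ \textit{shallow} and put $k=k(i)=i-r$. By the same lemmas, $(\ell_k,\dots,\ell_i)$ is a translate of $(\lambda_{-r},\dots,\lambda_0)$, with matching direction. Apply Lemma \ref{lem:triples}(1) to the nonexceptional triple $(\ell_{k-1},\ell_k,\ell_{k+1})$. It gives a triple $\Delta$, directed in the same way as the chain, of one of two kinds:
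\begin{itemize}
\item a translate of $(\lambda'_{-r-1},\lambda'_{-r},\lambda'_{-r+1})$ centered at $\ell_k$, whose two shadows intersect in a subinterval of $U$;
\item a translate of $(\lambda_{-r-1},\lambda_{-r},\lambda_{-r+1})$ centered at $\ell'_k$, whose two shadows intersect in a subinterval of $V$.
\end{itemize}
We choose the same kind and the same $\Delta$ for all upward crossings with this value of $k$. Give $i$ color $3$ or $4$ accordingly, and let $\gamma_i$ carry the displayed triple to $\Delta$. Then $\gamma_i\Theta'\subset U$ or $\gamma_i\Theta\subset V$, respectively, so the mark is a gate for $[k-1,k+1]$. The edges of $U$ and $V$ lie in neither shadow of the corresponding triple. Therefore
\begin{equation}\label{eq:only}
\text{the edges of $\gamma_i\Theta'$, respectively $\gamma_i\Theta$, cross only the $k$th line of the chain.}
\end{equation}
This completes the assignment.

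\smallskip
A \textit{block} is a maximal set of crossings with the same direction and the same $k$. Its members have the same color, and its \textit{leader} is the member nearest to $k$. Only shallow crossings can form blocks with more than one member. For each color, let $o$ be the vertex of $T_a$ immediately below the last line of its pattern.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item Each block consists of consecutive crossings, and $k$ increases strictly from each block to the next.
\item If $i$ is a leader, then $\gamma_io$ is an endpoint of the edge of $T_a$ given by the $i$th line of the chain of its color.
\item If a block has $t\geq2$ members and leader $i$, its group elements are $\gamma_i,\gamma_i\kappa,\dots,\gamma_i\kappa^{t-1}$. Here $\kappa\in\G$ is hyperbolic, depends only on the color, and moves $o$ distance $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
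In Case 1 there is nothing to prove, so assume Case 2. By Lemma \ref{lem:rigid}(2), $\Lambda$ crosses all of its lifts of any one curve in the same direction.

(1) Define the span of a block to be the smallest interval containing $k$ and its members. If $i$ is shallow and upward, then every crossing in $[k(i),i]$ is upward, because this part of the chain is a translate of part of $\Lambda$. Such a crossing is shallow and has the same $k$. Arguing likewise for downward crossings, we see that the span of a block contains no crossing of another block.

So two spans can meet only if they are $[i_1,k_1]$ and $[k_2,i_2]$, with $i_1$ downward, $i_2$ upward and $i_1<k_2\leq k_1<i_2$. Then $\ell_{k_1}$ is crossed both in the direction in which $\Lambda$ crosses that curve and in the opposite direction, which is absurd. Hence the spans are disjoint, and (1) follows.

(2) This is clear for deep crossings. Let $i$ be a shallow leader, say upward, and $r=i-k$. There is no lift of $a$ among $\ell_k,\dots,\ell_{i-1}$, and hence none among $\lambda_{-r},\dots,\lambda_{-1}$. So $\gamma_io$ is the region containing the points immediately before the $k$th line of the chain. This is also the vertex of $T_a$ immediately before the $i$th line.

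(3) Say the block is upward of color $4$. For color $3$ take images. Since $t\geq2$, there is a last lift $\lambda_{-q}$ of $a$ in $\Lambda$ before $\lambda_0$, and successive members of the block differ by $q$. Let $\kappa$ carry the triple at $\lambda_{-q}$ to the triple at $\lambda_0$. By Lemma \ref{lem:rigid}, $\kappa\lambda_j=\lambda_{j+q}$ for $-R-1\leq j\leq 1-q$. So if $\gamma$ carries the triple at $\lambda_{-r}$ to $\Delta$, then $\gamma\kappa$ carries the triple at $\lambda_{-r-q}$ to $\Delta$.

Finally, $\kappa$ carries the edge $\lambda_{-q}$ of $T_a$ to the coherently directed edge $\lambda_0$, and these edges meet at $o$. So $\kappa$ translates $T_a$ by $1$ along an axis through $o$, and it is hyperbolic.
\end{proof}

\begin{lemma}\label{lem:order}
Let $v_1,v_2$ be marks belonging to $(\ell_j)$, from blocks with $k_1<k_2$. Suppose the intervals for which they were shown to be gates lie in $[0,N]$. Then on any geodesic from $\bar\ell_0$ to $\bar\ell_N$, the vertex $v_2$ does not strictly precede $v_1$. The same holds for $(\ell'_j)$.
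\end{lemma}

\begin{proof}
Unless the first crossing is deep and downward, $v_1$ is a gate for an interval ending at $k_1+1\leq k_2$. Since $v_2\in\bar\ell_{k_2}$, (G2) applies. The symmetric argument applies unless the second crossing is deep and upward.

In the remaining case, every crossing in $[k_1,k_1+R]$ is downward by Lemma \ref{lem:rigid}(2), so $k_2+1\geq k_1+R+2$. Now $v_1$ is a gate for $[k_1-1,k_1+R+2]$ and $v_2\in\bar\ell_{k_2+1}$, so (G2) applies again.
\end{proof}

\begin{lemma}\label{lem:loops}
Among any three crossings of the same color there are two, $i$ and $j$, such that $\gamma_j\gamma_i^{-1}$ is hyperbolic. If $S$ is closed, this holds for any two crossings of the same color.
\end{lemma}

\begin{proof}
First, distinct crossings of one color have distinct group elements. In Case 1, and for deep crossings, $\gamma_i$ carries the last line of the pattern to the $i$th line of the chain, so it determines $i$. For shallow crossings, $\gamma_i$ determines $k(i)$ by \eqref{eq:only}, and then determines $i$ by Lemma \ref{lem:blocks}(1) and (3). This settles the closed case.

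Now let $\delta_1,\delta_2,\delta_3$ be the elements of three crossings of one color, and suppose the conclusion fails. By Lemma \ref{lem:parabolic}, the three distinct elements $\delta_1^{-1}\delta_s$ lie in a cusp subgroup $\Pi$. This group fixes a vertex $w$ of $T_A$ and freely permutes the components of $T_A-w$.

The pattern, viewed as a path in $T_A$, meets one or two of these components. If it meets two, then it enters $w$ along one edge and leaves along another. An element of $\Pi$ taking one of these edges to the other would reverse their directions, contrary to Lemma \ref{lem:rigid}(2). So distinct $\Pi$-translates of the pattern meet disjoint sets of components. But the translate of the chain by $\delta_1^{-1}$ shares an edge with each of three such translates, and a geodesic meets at most two components of $T_A-w$. This is a contradiction.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Proposition \ref{prop:flare}]
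We may assume $|\sigma|_a>0$. Let $\ell_0,\dots,\ell_N$ be the $A$-lines crossing $\sigma$, in order. Extend them to a bi-infinite chain and mark its crossings.

Let $X$ be a shortest path in $T_B$ from $\bar\ell_0$ to $\bar\ell_N$, and let $X'$ be a shortest path from $\bar\ell'_0$ to $\bar\ell'_N$. The \textit{cost} of a subpath of $X$ is the number of its edges that are lifts of $b_1$. For a subpath of $X'$ we count lifts of $b_2$ instead. Each edge of $X$ separates $\ell_0$ from $\ell_N$, and so crosses $\sigma$. Each lift of $b_2$ in $X'$ is the image of a lift of $h^{-1}b_2$ separating $\ell_0$ from $\ell_N$. Hence
\begin{equation}\label{eq:cost}
|\sigma|_{b_1}+|\sigma|_{h^{-1}b_2}\geq \operatorname{cost}(X)+\operatorname{cost}(X').
\end{equation}

Keep only the blocks that contain a crossing in $[R+2,N-R-2]$. They are consecutive, and they contain $\nu\geq|\sigma|_a-2R-4$ crossings. Their marks are gates for subintervals of $[0,N]$, so each lies on $X$ or $X'$ according to its color. List these $\nu$ marks block by block, and within each block in their order along $X$ or $X'$. By Lemma \ref{lem:order}, the marks on each of the two paths occur weakly in the listed order.

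Call a block \textit{large} if it has $t\geq3$ members. By Lemmas \ref{lem:blocks}(3) and \ref{lem:nonsimple}, $i(\kappa^{t-1},b)\geq(t-1)(K+1)$ for every $b\in B$. So the subpath spanned by the marks of a large block costs at least $(t-1)(K+1)$.

Put $W=K/2$. A \textit{window} consists of $W+1$ consecutive marks in the list, none from a large block. There are four colors, so a window contains two marks of one color if $W=4$, and three if $W=8$. By Lemma \ref{lem:loops}, it contains two marks of one color whose group elements differ by a hyperbolic element $\eta$. By Lemma \ref{lem:blocks}(3) we may write these group elements as $\delta_1\kappa^{e_1}$ and $\delta_2\kappa^{e_2}$, where $\delta_1,\delta_2$ belong to leaders and $e_1,e_2\in\{0,1\}$. Thus
\[
\eta=\delta_2\kappa^{e_2-e_1}\delta_1^{-1}.
\]
The blocks meeting the window contain at most $W+3$ consecutive crossings. So $\delta_1o$ and $\delta_2o$ are at distance at most $W+3$ in $T_a$, by Lemma \ref{lem:blocks}(2). Also $\eta\delta_1o$ is within distance $1$ of $\delta_2o$. Therefore $i(\eta,a)\leq W+4\leq K$. Since $\eta$ carries one mark to the other, Lemma \ref{lem:nonsimple} shows that the subpath between the two marks costs at least $K+1$.

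Let the large blocks have sizes $t_1,\dots,t_u$. They cut the rest of the list into runs of lengths $\nu_0,\dots,\nu_u\geq0$. A run of length $\nu_j$ contains at least $\nu_j/W-1$ windows that overlap only in their first and last marks. The subpaths obtained from these windows and from the large blocks have no edges in common, because the marks occur in order. Since $t_j-2\geq t_j/W$, the total cost is at least
\[
(K+1)\Big(\sum_{j=0}^u\Big(\frac{\nu_j}{W}-1\Big)+\sum_{j=1}^u(t_j-1)\Big)\geq(2W+1)\Big(\frac{\nu}{W}-1\Big)\geq\frac{17}{8}\,\nu-17 .
\]
The proposition follows from \eqref{eq:cost}, since $R<i(A,B)$.
\end{proof}

\section{Proving Theorems 1.1 and 1.2}

\subsection{From flaring to distance in $\C$}
Mosher \cite{Mo} showed that flaring along a cobounded path in Teichm\"uller space forces the path to follow a geodesic. Our twists are unbounded, so we give a direct argument in the curve graph. Its plan resembles the nesting argument of Masur and Minsky \cite{MM1}.

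\begin{prop}\label{prop:progress}
Let $(a_j)_{j\in\Z}$ be curves such that, for all $j$, the curves $a_j,a_{j+1}$ fill $S$ and $i(a_j,a_{j+1})\leq\mu$. Write $|\sigma|_j=|\sigma|_{a_j}$, and suppose that
\begin{equation}\label{eq:flare}
|\sigma|_{j-1}+|\sigma|_{j+1}\geq\tfrac{17}{8}|\sigma|_j-C
\end{equation}
for all $j$ and all geodesic segments $\sigma$. Then there is $E=E(S,\mu,C)$ such that $d_S(a_0,a_n)\geq n/E$ for all $n\geq0$.
\end{prop}

Fix an integer $L\geq\max\{16C,\,64(\mu+1)\}$, and put $\rho=17/16$ and $\chi=|\chi(S)|$. If $|\sigma|_j\geq L$, then \eqref{eq:flare} gives $|\sigma|_{j-1}+|\sigma|_{j+1}\geq(1+\rho)|\sigma|_j$.

Say that $\sigma$ \textit{falls at $j$} if $|\sigma|_{j-1}>|\sigma|_j\geq L$. In that case it also falls at $j-1$, and by induction
\begin{equation}\label{eq:fall}
|\sigma|_{j-1-t}\geq\rho^t|\sigma|_{j-1}\quad\text{for all }t\geq0.
\end{equation}
A curve $y$ is \textit{settled at $j$} if no segment of a $y$-line falls at $j$. Then $y$ is settled at every $k\geq j$, and each segment of a $y$-line with $|\sigma|_k\geq L$ satisfies $|\sigma|_{k+1}\geq\rho|\sigma|_k$.

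\begin{lemma}\label{lem:settled}
There is $E=E(S,\mu,C)$ such that if $y$ is settled at $j$ and $d_S(x,y)=1$, then $x$ is settled at $j+E$.
\end{lemma}

\begin{proof}
A \textit{band} is a pair of $y$-lines bounding a common complementary region. Its \textit{weight at time $k$} is the number of $a_k$-lines crossing both. Up to translation, the bands of positive weight correspond to the isotopy classes of arcs of $a_k-y$. There are at most $3\chi$ such classes, and the weight is the number of arcs in the class. Call a band, or its arcs, \textit{heavy} if the weight is at least $L$, and \textit{light} otherwise.

\smallskip
\textbf{Step 1:} \textit{heavy bands persist.} Let $k\geq j$ and take $w\geq L$ consecutive $a_k$-lines crossing a band. The first and last of them cut off a quadrilateral $D$. A side of $D$ on a $y$-line meets at least $\rho w$ lifts of $a_{k+1}$. Each of the two sides on $a_k$-lines projects injectively to $a_k$, except perhaps at its endpoints, and so meets at most $\mu+1$ of these lifts. Hence at least $\rho w-2(\mu+1)\geq w$ consecutive $a_{k+1}$-lines cross the band inside $D$, separating its two $a_k$-sides.

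We can repeat this argument at each later time. So the band stays heavy, and every segment $\tau\subset D$ joining the two $a_k$-sides satisfies
\begin{equation}\label{eq:persist}
|\tau|_{k'}\geq L\quad\text{for all }k'\geq k.
\end{equation}

\smallskip
\textbf{Step 2:} \textit{after bounded time the heavy arcs fill.} Let $\Omega_k$ be the set of heavy arc classes at time $k$. For $k\geq j$ these sets increase with $k$, and they have at most $3\chi$ elements.

Suppose $\Omega_k$ is constant for $k_0\leq k\leq k_1$, and that $y\cup\Omega_k$ does not cut $S$ into discs and once-punctured discs. Then a regular neighbourhood of $y\cup\Omega_k$ has a boundary component $z$ that is essential and nonperipheral. We may realize $z$ to miss all heavy arcs and to cross each light arc at most twice. So $u_k=i(z,a_k)\leq6\chi L$ for $k_0\leq k\leq k_1$. Applying \eqref{eq:flare} to longer and longer segments of a $z$-line gives $u_{k-1}-2u_k+u_{k+1}\geq u_k/8$. Summing, we get
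\[
\frac18\sum_{k_0<k<k_1}u_k\leq u_{k_0}+u_{k_1}\leq12\chi L .
\]
But $u_k+u_{k+1}\geq1$, because $a_k$ and $a_{k+1}$ fill. So $k_1-k_0$ is bounded in terms of $\chi$ and $L$. It follows that there is $E_1=E_1(\chi,L)$ such that at time $k=j+E_1$, the curve $y$ and the heavy arcs cut $S$ into discs and once-punctured discs. Fix this $k$.

\smallskip
\textbf{Step 3:} \textit{the curve $x$ settles.} The curve $x$ is disjoint from $y$, so it meets a heavy arc. A subarc of $x$ missing the heavy arcs is therefore embedded, and lies in a disc or a once-punctured disc. It crosses each light arc at most twice, since geodesics form no bigons. So it crosses $a_k$ at most $6\chi L$ times.

An $x$-line misses the $y$-lines. Hence, within its complementary region, if it crosses one $a_k$-line of a band then it crosses all of them consecutively. Put $N=(6\chi+2)L$. It follows that among any $N$ consecutive $a_k$-lines crossing an $x$-line, some $L$ consecutive ones belong to a single band. By \eqref{eq:persist}, every segment $\sigma$ of an $x$-line satisfies
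\[
|\sigma|_{k'}\geq\lfloor|\sigma|_k/N\rfloor\quad\text{for all }k'\geq k.
\]
Choose $t$ with $\rho^t\geq2N$. If such a segment fell at $k+t+1$, then \eqref{eq:fall} would give $|\sigma|_k\geq2N|\sigma|_{k+t}>0$, contradicting the last display. So we may take $E=E_1+t+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:progress}]
The curve $a_0$ is settled at $0$, since its segments have $|\sigma|_0=0$. By Lemma \ref{lem:settled}, $a_n$ is settled at $E\,d_S(a_0,a_n)$. A long segment of an $a_n$-line has $|\sigma|_{n-1}\geq L$ and $|\sigma|_n=0$, so $a_n$ is not settled at $n-1$. Hence $E\,d_S(a_0,a_n)\geq n$.
\end{proof}

\subsection{Quasiisometrically embedding the Bass--Serre tree into $\C$}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\mathcal T$ be the Bass--Serre tree of $H_A*H_B$. To a vertex $w=fH_A$ or $fH_B$ associate the multicurve $A(w)=\Phi(f)A$ or $\Phi(f)B$. The stabilizer of $w$ acts transitively on the neighbours of $w$, and $\Phi$ maps it injectively to a group of multitwists about $A(w)$.

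As in \cite{Lo}, fix a geodesic from a component of $A$ to a component of $B$, and send the edges of $\mathcal T$ to its translates. This defines an equivariant Lipschitz map $\phi:\mathcal T\to\C$ with $\phi(w)\in A(w)$ for every vertex $w$.

Any two vertices of $\mathcal T$ are $w_0$ and $w_n$ for some bi-infinite geodesic $(w_j)$. For each $j$ there is a nontrivial multitwist $h_j$ about $A(w_j)$ with $h_jA(w_{j+1})=A(w_{j-1})$. Choose $a_j$ in the support of $h_j$. The pair $(A(w_j),A(w_{j-1}))$ is the image of $(A,B)$ or $(B,A)$ under a mapping class, so it satisfies (H). In particular $a_{j-1}$ and $a_j$ fill, and they intersect at most $i(A,B)$ times.

Apply Proposition \ref{prop:flare} to this pair with $h=h_j$, $a=a_j$, $b_1=a_{j-1}$ and $b_2=h_ja_{j+1}$. This gives \eqref{eq:flare}, with $C$ depending only on $i(A,B)$. By Proposition \ref{prop:progress},
\[
d_S(\phi(w_0),\phi(w_n))\geq d_S(a_0,a_n)-2\geq n/E-2 ,
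\]
where $E$ depends only on $S$ and $i(A,B)$. So $\phi$ is a quasiisometric embedding.

A nontrivial element conjugate into a factor maps to a nontrivial multitwist. Any other nontrivial element translates along an axis in $\mathcal T$, so its image has unbounded orbits in $\C$ and is pseudo-Anosov. Thus $\Phi$ is injective, and $G$ is PGF by Section 2.2. This proves $(*)$.

Finally, if (H) fails, then \eqref{eq:hempel} gives a curve within distance $10$ of a component of $A$ and of a component of $B$. So $\dmin(A,B)\leq20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $i(c,a)\leq K$ and $i(c,b)\leq K$ for some curve $c$ and some $a\in A$, $b\in B$. By \eqref{eq:fill} and the assumption on $S$, the curve $c$ fills with neither $a$ nor $b$. Hence $d_S(a,b)\leq4$. So $\dmin(A,B)\geq5$ implies (H), and Theorem \ref{thm:criterion} gives $(*)$. Optimality is Proposition \ref{prop:sharp} below.
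\end{proof}

\section{Optimality}

\begin{prop}\label{prop:sharp}
Suppose $g\geq1$ and $\xi(S)\geq3$. There are multicurves $A,B$ with $\dmin(A,B)=4$ and $\diam(A\cup B)=6$, and nontrivial multitwists $h_A,h_B$ about $A,B$, such that $h_B^{-1}h_A$ fixes a curve. In particular $(*)$ fails.
\end{prop}

\begin{proof}
Let $F$ be the torus $\R^2/\Z^2$ with small open discs about $(\frac14,\frac14)$ and $(\frac34,\frac34)$ removed. Consider the curves
\[
a_1=\{y=0\},\quad a_2=\{y=\tfrac12\},\quad c_1=\{x=0\},\quad c_2=\{x=\tfrac12\}.
\]
Let $h_A$ be the product of opposite Dehn twists about $a_1$ and $a_2$. Choose the signs so that $h_A(c_1)$, traversed upward, moves one unit to the right at $a_1$ and one unit to the left at $a_2$. Away from the twisting annuli, a lift of $h_A(c_1)$ to the plane follows $x=1$ for $0<y<\frac12$ and $x=0$ for $\frac12<y<1$. It can be pushed horizontally onto $x=\frac12$ without meeting the holes. So $h_A(c_1)=c_2$.

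Embed $F$ in $S$ as follows. If $g\geq2$, attach a connected surface of genus $g-2$ with two boundary components and $p$ punctures. If $g=1$, then $p\geq3$, and we attach a once-punctured disc and a disc with $p-1$ punctures. In both cases $S-(a_1\cup a_2)$ has a component $Y$ with $\xi(Y)=\xi(S)-2\geq1$, and any other component is a pair of pants. So $a_1,a_2$ are the only curves with empty projection to $Y$. Likewise $S-(c_1\cup c_2)$ has a component $Z$ with $\xi(Z)\geq1$, and $c_1,c_2$ are the only curves with empty projection to $Z$.

For $i,j\in\{1,2\}$ we have $i(a_i,c_j)=1$, so $d_S(a_i,c_j)=2$. Pseudo-Anosov maps of $Y$ and $Z$ act loxodromically on their curve graphs \cite{MM1}. So we can choose a curve $a_3$ in $Y$ with $d_Y(a_3,c_j)>M$ for $j=1,2$. By Theorem \ref{thm:bgi}, a geodesic from $a_3$ to $c_j$ passes through $a_1$ or $a_2$. Hence $d_S(a_3,c_j)=3$.

Next choose a mapping class $\psi$ supported on $Z$ such that $d_Z(a_i,\psi a_j)>M$ for all $i,j\in\{1,2,3\}$. It fixes $c_1$ and $c_2$. Put $A=\{a_1,a_2,a_3\}$ and $B=\psi A$. By Theorem \ref{thm:bgi}, every geodesic from $a_i$ to $\psi a_j$ passes through $c_1$ or $c_2$. Therefore
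\[
d_S(a_i,\psi a_j)=e_i+e_j,\qquad\text{where }(e_1,e_2,e_3)=(2,2,3).
\]
So $\dmin(A,B)=4$ and $\diam(A\cup B)=6$.

The multitwist $h_B=\psi h_A\psi^{-1}$ about $B$ also takes $c_1$ to $c_2$, so $h_B^{-1}h_A$ fixes $c_1$. Let $H_A,H_B$ be the full groups of multitwists about $A,B$. Then $h_B^{-1}h_A$ is a cyclically reduced word of length two in $H_A*H_B$. It is not conjugate into a factor, and its image is not pseudo-Anosov.
\end{proof}

\end{document}
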